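\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Copy complexity of the negativity]{Optimal copy complexity\\of the entanglement negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many copies of an unknown state on $\mathbb C^d\otimes\mathbb C^d$ are needed for estimating its negativity, or its logarithmic negativity, within $\eps$. The answer is $d^4/(\eps^2\log^2d)$, up to absolute constants. For deciding whether the state has positive partial transpose or has negativity at least $\eps$, the answer is $d^4/(\eps^2\log^4d)$. Both tasks are thus cheaper than tomography, but only by logarithmic factors. The lower and the upper bounds are both obtained from block-transposed random matrices.
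\end{abstract}

\maketitle

\section*{Introduction}

A bipartite quantum state is a positive matrix $\rho\in M_d(\mathbb C)\otimes M_d(\mathbb C)$ of trace one. Its partial transpose, given by $\rho^\Gamma_{ia,jb}=\rho_{ib,ja}$, may have negative eigenvalues, in which case $\rho$ is entangled \cite{per}. Otherwise $\rho$ is called PPT. Writing $x_-=\max(-x,0)$, the \emph{negativity} and the \emph{logarithmic negativity} of $\rho$ are the numbers
$$\N(\rho)=\Tr(\rho^\Gamma)_-,\qquad \mathcal L(\rho)=\log\|\rho^\Gamma\|_1=\log(1+2\N(\rho)).$$
These are the standard computable measures of mixed state entanglement \cite{vwe}.

Suppose now that $\rho$ is unknown. The \emph{copy complexity} of a task is the least $n$ for which some measurement of $\rho^{\otimes n}$ performs the task with probability at least $2/3$, for every admissible $\rho$. By reconstructing the whole state \cite{owr}, one finds $\N(\rho)$ within $\eps$ from $O(d^4/\eps^2)$ copies. The problem of accessing $\rho^\Gamma$ without such a reconstruction goes back to Horodecki and Ekert \cite{hek}. Our first result says exactly how much can be saved. Here and below $\eps_0>0$ is an absolute constant, and $\asymp$ is equality up to absolute constant factors.

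\medskip

\noindent {\bf Theorem A.} {\em For $d\geq2$ and $0<\eps\leq\eps_0$, the copy complexity of estimating $\N(\rho)$ with additive error $\eps$ is
$$n\asymp\frac{d^4}{\eps^2\log^2d}.$$
The same holds for $\mathcal L(\rho)$.}

\medskip

One often wants only to know whether the partial transposition detects entanglement at all. This turns out to be easier, by a further factor $\log^2d$.

\medskip

\noindent {\bf Theorem B.} {\em For $d\geq2$ and $0<\eps\leq\eps_0$, the copy complexity of deciding whether $\rho$ is PPT or $\N(\rho)\geq\eps$ is
$$n\asymp\frac{d^4}{\eps^2\log^4d}.$$
The lower bound remains valid if, in the second case, $\rho$ is also promised to be at trace distance at least $\eps$ from every PPT state.}

\medskip

Much work has been devoted to bounding the negativity by means of a few moments $\Tr(\rho^\Gamma)^k$, see for instance \cite{car}, \cite{elb}, \cite{mei}, \cite{cma}. The above theorems limit what any such method can do on general states. To our knowledge, no general estimator using $o(d^4)$ copies was known, and neither was the exponent of $d$ for the logarithmic negativity or for the PPT test. The lower bounds on entanglement testing in \cite{mdw}, \cite{bod} are of order $d^2$ at fixed accuracy.

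The closest earlier results concern the spectrum of the state itself. In dimension $D$, Pelecanos, Spilecki, Tang and Wright \cite{pst} showed that the spectrum is cheaper to estimate than the state, Fanizza, O'Donnell and Wadhwa \cite{fow} proved a lower bound $D^{2-o(1)}$, Wang \cite{wan} developed a general framework for such lower bounds, and Bakshi, Singh and Tan \cite{bst} found the optimal rate. The negativity is not a function of the spectrum of $\rho$, and $\Gamma$ is not a physical operation, so these results do not answer our questions. They do bear on pure states, where $\mathcal L$ is a R\'enyi entropy of a marginal, but there $O(d^3/\eps^2)$ copies already suffice for $\mathcal L$, by pure state tomography.

Our starting point is the work of Banica and Nechita \cite{bne}, which followed that of Aubrun \cite{aub}. They expand the moments of a block-transposed Wishart matrix over permutations, weighted by their distances to a full cycle and to its inverse, and they find the law of a difference of two Wishart matrices. We use this idea backwards. We prescribe a block of $\rho^\Gamma$ to be a Wishart matrix with signed weights, and the same expansion shows that $\rho$ is positive, even when some weights are large. This leaves enough freedom in the weights for hiding the negativity. For the upper bounds, we show that the statistical error of a natural measurement is governed by another block-transposed Gaussian matrix.

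Several other ideas are borrowed. Matching moments for the lower bound, and estimating a smooth approximation without bias for the upper bound, is the scheme of \cite{lns}, \cite{clo}, \cite{wya} in classical statistics; quantum versions are used in the papers on the spectrum quoted above. We compare ensembles by Lindeberg's replacement method, and our observables are quantum $U$-statistics \cite{gbu}, \cite{bow}.

There are six sections. In \ref{sec:moments} we bound the norm of block-transposed weighted Wishart matrices, in \ref{sec:states} we use them for constructing two families of states, and in \ref{sec:lower} we deduce the lower bounds. Section \ref{sec:variance} contains a variance formula, from which the upper bounds are derived in \ref{sec:upper}. Some remaining questions are listed in \ref{sec:final}.

\section{Moments of weighted Wishart matrices}\label{sec:moments}

We denote by $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ the operator, Hilbert--Schmidt and trace norms, and by $C$ absolute constants which may change from line to line. We will often use $\Tr(A^\Gamma B^\Gamma)=\Tr(AB)$. A \emph{Ginibre matrix} has independent complex Gaussian entries of mean $0$ and variance $1$. The following estimate of Haagerup and Thorbj\o rnsen is \cite[Theorem 3.3]{hth}, at $c=1$ and $t=p/2$.

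\begin{theorem}\label{thm:ht}
Let $a_r$ be finitely many matrices with $\sum a_r^*a_r\leq I$ and $\sum a_ra_r^*\leq I$, and let $G_r$ be independent $p\times p$ Ginibre matrices. Then $S=p^{-1/2}\sum G_r\otimes a_r$ satisfies
$$\E\exp(pS^*S/2)\leq e^{3p}I.$$
\end{theorem}

Let $M=m^2$ and $N\leq M$. We consider independent uniformly distributed unit vectors $v_1,\ldots,v_N\in\mathbb C^m\otimes\mathbb C^m$, and for real weights $w_i$ we set
\begin{equation}\label{eq:X}
X=\sum_{i=1}^Nw_iv_iv_i^*.
\end{equation}
The point of the next statement is that large weights, which create large eigenvalues of $X$, do not create large eigenvalues of $X^\Gamma$.

\begin{theorem}\label{thm:norm}
Assume that $\sum w_i^2\leq M$ and $|w_i|\leq R$, with $R\geq1$. Then
$$\mathbb P(\|X^\Gamma\|>100)\leq 4M\,2^{-m/R}.$$
\end{theorem}

\begin{proof}
We may assume $m/R\geq2$. Let $p$ be the largest even integer with $p\leq m/R$. Write $v_i=g_i/|g_i|$, where the $g_i$ are independent complex Gaussian vectors of covariance $I/M$, and set
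$$W=\sum_iw_i(g_ig_i^*-I/M),\qquad X_0=\sum_iw_i(v_iv_i^*-I/M).$$
Then $X_0$ is the conditional expectation of $W$ given the $v_i$, so by Jensen's inequality we have $\E\Tr(X_0^\Gamma)^p\leq\E\Tr(W^\Gamma)^p$.

We compute the latter moment as in \cite{bne}. Let $\gamma\in S_p$ be a full cycle, and let $\#\pi$ be the number of cycles of $\pi\in S_p$. The Wick pairings are indexed by permutations, and the centering removes those having a fixed point. The index $i$ must be constant on each cycle $c$ of $\pi$, while the indices of the two tensor factors must be constant on the cycles of $\gamma^{-1}\pi$ and of $\gamma\pi$ respectively. Thus:
$$\E\Tr(W^\Gamma)^p=M^{-p}\sum_{\pi\text{ without fixed points}}m^{\#(\gamma^{-1}\pi)+\#(\gamma\pi)}\prod_{c\in\pi}\Big(\sum_iw_i^{|c|}\Big).$$

Recall that $p-\#\pi$ is a length function on $S_p$. By the triangle inequality, the numbers
$$e_\pm(\pi)=p+1-\#\pi-\#(\gamma^{\pm1}\pi)$$
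are nonnegative. Since $\#(\gamma^2)=2$, the same inequality gives $\#(\gamma^{-1}\pi)+\#(\gamma\pi)\leq p+2$, that is, $e_++e_-\geq p-2\#\pi$. Also, $|\sum_iw_i^r|\leq MR^{r-2}$ for $r\geq2$. The contribution of $\pi$ is therefore bounded in modulus by
$$M\,m^{-e_+-e_-}R^{p-2\#\pi}\leq M(R/m)^{e_++e_-}\leq Mp^{-e_-}.$$

By the Wick formula again, $\sum_{\pi\in S_p}p^{-e_-(\pi)}=p^{-1}\E\Tr(S^*S)^p$, where $\sqrt p\,S$ is a $p\times p$ Ginibre matrix. From $x^p\leq2^pe^{px/2}$ and Theorem \ref{thm:ht}, this is at most $(2e^3)^p\leq41^p$. Markov's inequality now gives $\mathbb P(\|X_0^\Gamma\|>82)\leq M2^{-p}$. Finally, $|\sum w_i|\leq M$ by Cauchy--Schwarz, so $\|X^\Gamma-X_0^\Gamma\|\leq1$, and the result follows from $p\geq m/R-2$.
\end{proof}

\section{Two families of states}\label{sec:states}

In this section we construct two random states having different negativities. We begin with the laws of the weights.

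\begin{lemma}\label{lem:weights}
There is an absolute constant $b\in(0,1]$ with the following property. For every $k\geq2$, and in each of the two cases below, there are finitely supported probability measures $\mu_0,\mu_1$ on $[-R,R]$, having the same moments up to order $k$ and second moment at most $1$, such that $a=\int w_-\,d\mu_1\geq b$.
\begin{enumerate}
\item $R=k$, and $\int w_-\,d\mu_0\leq a/16$.
\item $R=k^2$, and $\mu_0$ is supported on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a real polynomial of degree at least $k+2$, with simple real roots. By Lagrange interpolation, the signed measure $\nu=\sum_{f(z)=0}\delta_z/f'(z)$ annihilates the polynomials of degree at most $k$. So its positive and negative parts, once normalized, are probability measures having the same moments up to order $k$. We will use
$$q(z)=\prod_{l=1}^k\Big(1-\frac z{l^2}\Big),\qquad 2j^2|q'(j^2)|=\frac{(k-j)!\,(k+j)!}{(k!)^2}\geq1\quad(1\leq j\leq k).$$
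On $[-1,1/2]$ the polynomial $q$ lies between two positive absolute constants, and on $[0,1/4]$ it lies between $2/\pi$ and $1$.

(1) Take $f(z)=z(z^2-\eta^2)(1-4z^2)q(z^2)$, with $\eta=1/128$. We have:
$$|f'(0)|=\eta^2,\quad \eta^2/2\leq|f'(\pm\eta)|\leq2\eta^2,\quad |f'(\pm1/2)|\geq1/5,\quad|f'(\pm j)|\geq2j^4.$$
The root $-\eta$ contributes at least $64$ to $\int z_-\,d|\nu|$, and the other roots together contribute at most $5/2+\sum_j1/(2j^3)<4$. We let $\mu_1$ be the part containing $-\eta$, and $\mu_0$ the other part.

(2) Take $f(z)=z(z+1)(z-1/4)(z-1/2)q(z)$. Then $|f'|\asymp1$ at the four roots in $[-1,1/2]$, and $|f'(j^2)|\geq3j^6/16$. We let $\mu_1$ be the part containing $-1$, which is the only negative root.

In both cases the mass of $|\nu|$ is $\asymp1$, and $\int z^2\,d|\nu|\leq C$. Thus $\int w_-\,d\mu_1$ is bounded below and the second moment is bounded above, uniformly in $k$. It remains to contract both measures by a fixed factor.
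\end{proof}

Next, we place a self-adjoint matrix $X$ on $\mathbb C^m\otimes\mathbb C^m$ inside the partial transpose of a state. We identify $\mathbb C^{2m}\otimes\mathbb C^{2m}$ with $(\mathbb C^2\otimes\mathbb C^2)\otimes(\mathbb C^m\otimes\mathbb C^m)$, so that $\Gamma$ acts on each of the two brackets. Let $\Pi$ be the projection onto the line spanned by $e_1\otimes e_1+e_2\otimes e_2$. Then $\Pi^\Gamma=F/2$, where $F$ is the flip. For $0<\delta\leq1/800$ we define a matrix $\rho(X)$ of trace one by
\begin{equation}\label{eq:rho}
\rho(X)^\Gamma=\frac\delta M\,\Pi\otimes X+\Big(1-\frac\delta M\Tr X\Big)\frac{(I-\Pi)\otimes I}{3M}.
\end{equation}

\begin{lemma}\label{lem:state}
If $\|X^\Gamma\|\leq200$ then $\rho(X)$ is a state, of negativity $\delta\Tr(X_-)/M$. If $\|X^\Gamma\|\leq100$ then $\rho(X)\geq I/(12M)$.
\end{lemma}

\begin{proof}
Let $x=\delta\|X^\Gamma\|\leq1/4$, so that $|\delta\Tr X/M|\leq x$. Since $(I-\Pi)^\Gamma=I-F/2\geq I/2$, we have
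$$\rho(X)\geq\Big(\frac{1-x}{6M}-\frac x{2M}\Big)I=\frac{1-4x}{6M}\,I.$$
The two terms in \eqref{eq:rho} have orthogonal supports and the second one is positive, which gives the formula for the negativity.
\end{proof}

We now fix the parameters as follows:
$$m=\lfloor d/2\rfloor,\qquad k=\lceil2\log_2M\rceil,\qquad\theta=b/200,\qquad N=\lfloor\theta M\rfloor.$$
In what follows $o(1)$ refers to $d\to\infty$, and is uniform in $\delta$.

\begin{definition}
Let $\tilde\rho(X)=\rho(X)$ if $\|X^\Gamma\|\leq200$, and $\tilde\rho(X)=\rho(0)$ otherwise, viewed as a state on $\mathbb C^d\otimes\mathbb C^d$. In either case of Lemma \ref{lem:weights}, and for $j=0,1$, we let $\rho_j=\tilde\rho(X)$, with $X$ given by \eqref{eq:X}, the weights being i.i.d. of law $\mu_j$ and independent of the vectors.
\end{definition}

If the weights are independent, each of law $\mu_0$, $\mu_1$ or $\delta_0$, then Hoeffding's inequality for $\sum w_i^2$ and Theorem \ref{thm:norm} give
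\begin{equation}\label{eq:beta}
\mathbb P(\|X^\Gamma\|>100)\leq\beta:=e^{-M/R^4}+4M\,2^{-m/R}.
\end{equation}
Observe that $M\beta\to0$, because $R=O(\log^2d)$.

\begin{proposition}\label{prop:gap}
Let $t=\delta aN/(8M)$, so that $t\asymp\delta$ for $d$ large.
\begin{enumerate}
\item In case (1), with probability $1-o(1)$ we have $\N(\rho_0)\leq2t$ and $\N(\rho_1)\geq3t$.
\item In case (2), $\rho_0$ is PPT. With probability at least $49/50-o(1)$ we have $\N(\rho_1)\geq3t$, and $\frac12\|\rho_1-\sigma\|_1\geq t/25$ for every PPT state $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be the matrix with columns $v_i$. The extreme eigenvalues of the Gram matrix of the Gaussian vectors $g_i$ converge to $(1\pm\sqrt\theta)^2$, by the Bai--Yin theorem \cite{bsi}, and $\max_i||g_i|-1|\to0$ in probability. Thus $I/2\leq V^*V\leq2I$ with probability $1-o(1)$. The nonzero eigenvalues of $X$ are those of $(V^*V)^{1/2}\mathrm{diag}(w)(V^*V)^{1/2}$. By Ostrowski's theorem \cite[Theorem 4.5.9]{hjo}, the ordered eigenvalues of this matrix are the ordered weights, multiplied by factors in $[1/2,2]$. Hence:
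$$\frac12\sum_i(w_i)_-\leq\Tr X_-\leq2\sum_i(w_i)_-.$$
By Chebyshev's inequality, with probability $1-o(1)$ the sum $\sum(w_i)_-$ is at most $aN/8$ under $\mu_0$, and at least $3aN/4$ under $\mu_1$. Together with \eqref{eq:beta} and Lemma \ref{lem:state}, this gives the bounds on the negativities. In case (2) we have $X\geq0$ under $\mu_0$, so $\rho_0$ is PPT.

Regarding the distance, let $Q=\sum_{w_i<0}v_iv_i^*$. We have
$$\Tr(QX)\leq-\sum_i(w_i)_-+\sum_{i\neq j}|w_j|\,|\langle v_i,v_j\rangle|^2.$$
The last sum has mean at most $N^2/M\leq aN/200$, so it exceeds $aN/4$ with probability at most $1/50$. Also, Theorem \ref{thm:norm}, applied conditionally on the weights, gives $\|Q^\Gamma\|\leq100$ with probability $1-o(1)$. So with probability at least $49/50-o(1)$ the matrix $H=(\Pi\otimes Q)^\Gamma$ satisfies
$$\|H\|\leq50,\qquad\Tr(H\rho_1)=\frac\delta M\Tr(QX)\leq-4t.$$
For $\sigma$ PPT we have $\Tr(H\sigma)=\Tr((\Pi\otimes Q)\sigma^\Gamma)\geq0$, and so $\|\rho_1-\sigma\|_1\geq4t/50$.
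\end{proof}

\section{Lower bounds}\label{sec:lower}

We show here that the two families cannot be told apart. For an invertible state $\omega$ we use the following scalar product on self-adjoint matrices:
$$\langle A,B\rangle_\omega=\Tr(A\omega^{-1/2}B\omega^{-1/2}).$$
It is multiplicative under tensor products, we have $\langle\omega,A\rangle_\omega=\Tr A$, and H\"older's inequality gives $\|A\|_1^2\leq\|A\|_\omega^2\leq\|\omega^{-1}\|\,\|A\|_2^2$.

\begin{theorem}\label{thm:close}
If $n\leq M^2/(96R^2\delta^2)$ then $\|\E\rho_0^{\otimes n}-\E\rho_1^{\otimes n}\|_1=o(1)$.
\end{theorem}

\begin{proof}
We change the law of the weights from $\mu_0$ to $\mu_1$, one weight at a time. At a given step we have $X=X'+wvv^*$, where $X',v,w$ are independent, and only the law of $w$ changes. Consider the event
$$\|X'^\Gamma\|\leq100,\qquad R\,\|(vv^*)^\Gamma\|\leq100.$$
It does not involve $w$. For $d$ large its complement has probability at most $2\beta$, by \eqref{eq:beta} and by Theorem \ref{thm:norm} with a single weight equal to $R$. This complement contributes at most $4\beta$ to the change in trace norm.

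Fix now $X'$ satisfying the first condition, and let $\chi(v)$ be the indicator function of the second one. The state $\omega=\rho(X')$ satisfies $\omega\geq I/(12M)$, and when $\chi(v)=1$ we have $\tilde\rho(X)=\omega+w\Delta_v$, where
$$\Delta_v^\Gamma=\frac\delta M\Big(\Pi\otimes vv^*-\frac{(I-\Pi)\otimes I}{3M}\Big).$$
Let $u_j$ be the difference between the $j$-th moments of $\mu_1$ and $\mu_0$. The matrix to be estimated is
$$Y=\sum_{T\subset\{1,\ldots,n\}}u_{|T|}\,\E_v\big[\chi(v)\Delta_v^{\otimes T}\big]\otimes\omega^{\otimes T^c}.$$
Since $\Tr\Delta_v=0$, the terms of this sum are orthogonal for the scalar product associated to $\omega^{\otimes n}$. Moreover $u_j=0$ for $j\leq k$, and $|u_j|\leq2R^j$. This gives:
$$\|Y\|_1^2\leq\sum_{j>k}\binom nj4R^{2j}(12M)^j\,\big\|\E_v[\chi(v)\Delta_v^{\otimes j}]\big\|_2^2.$$

Let $v'$ be an independent copy of $v$. We have
$$\Tr(\Delta_v\Delta_{v'})=\frac{\delta^2}{M^2}\Big(|\langle v,v'\rangle|^2+\frac1{3M}\Big)\geq0,\qquad\E|\langle v,v'\rangle|^{2j}\leq\frac{j!}{M^j}.$$
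By positivity we can drop the indicator functions, and Minkowski's inequality gives
$$\big\|\E_v[\chi(v)\Delta_v^{\otimes j}]\big\|_2^2\leq\E\big(\Tr(\Delta_v\Delta_{v'})\big)^j\leq j!\Big(\frac{2\delta^2}{M^3}\Big)^j.$$
We conclude that
$$\|Y\|_1^2\leq4\sum_{j>k}\Big(\frac{24nR^2\delta^2}{M^2}\Big)^j\leq4^{1-k}\leq\frac4{M^4}.$$
The $N$ steps cost at most $N(4\beta+2/M^2)=o(1)$ altogether.
\end{proof}

\begin{theorem}
The lower bounds in Theorems A and B hold.
\end{theorem}

\begin{proof}
Suppose first that $d$ exceeds a large absolute constant. We take $\delta=C_0\eps$, with an absolute constant $C_0\geq25$ such that $t\geq25\eps$, and we set $\eps_0=1/(800C_0)$.

In case (1), Proposition \ref{prop:gap} separates the negativities by $t$, and the logarithmic negativities by $\log(1+6t)-\log(1+4t)\geq t$. An estimator as in Theorem A thus gives a test which accepts $\E\rho_0^{\otimes n}$ with probability at least $2/3-o(1)$, and $\E\rho_1^{\otimes n}$ with probability at most $1/3+o(1)$. In case (2), a test as in Theorem B does the same, with $1/3+1/50$ in place of $1/3$. By Theorem \ref{thm:close} we must have $n>M^2/(96R^2\delta^2)$. Since $R\asymp\log d$ in case (1) and $R\asymp\log^2d$ in case (2), these are the announced bounds.

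For bounded $d$ we only need a bound of order $1/\eps^2$. Take $m=1$ in \eqref{eq:rho}, with the same $\delta$. The state $\rho(0)$ is PPT. The state $\rho(-1)$ has negativity $\delta$, and testing against $F/2$ shows that it is at trace distance at least $\delta$ from the PPT states. With $\omega=\rho(0)$ we have $\|\rho(-1)-\omega\|_\omega^2\leq16\delta^2$, so
$$\|\rho(-1)^{\otimes n}-\rho(0)^{\otimes n}\|_1^2\leq(1+16\delta^2)^n-1,$$
and the result follows.
\end{proof}

\section{Formula for the variance}\label{sec:variance}

We turn to the upper bounds. Let $\Phi:M_{d^2}(\mathbb C)\to\mathbb C$ be an entire function of exponential type, meaning that $\log|\Phi(Y)|\leq c(1+\|Y\|)$ for some $c=c(\Phi)$. We define its gradient by $\Phi(Y+H)=\Phi(Y)+\Tr(\nabla\Phi(Y)H)+o(\|H\|)$. There is a unique expansion
$$\Phi(Y)=\sum_{k\geq0}\Tr(A_kY^{\otimes k})$$
in which each $A_k$ commutes with the permutations of the $k$ factors. Given $n>0$, we introduce the following operator on $j$ copies, the superscripts indicating on which copies $A_k$ acts:
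$$O_j(\Phi)=\sum_{k=0}^jn^{-k}\sum_{i_1,\ldots,i_k\text{ distinct}}A_k^{(i_1,\ldots,i_k)}.$$

Assume that $\Phi$ is real on self-adjoint matrices, so that these operators are self-adjoint. We draw a Poisson variable $J$ of mean $n$, we measure the observable $O_J(\Phi)$ on $\rho^{\otimes J}$, and we call $\hat\Phi$ the outcome. The next statement is a mixed state form of the usual computation of moments of normally ordered operators in a coherent state.

\begin{theorem}\label{thm:variance}
Let $G$ be a $d^2\times d^2$ Ginibre matrix, and let $Z=n^{-1/2}G\rho^{1/2}$. Then
$$\E(\hat\Phi-\Phi(\rho))^2\leq\E|\Phi(\rho+Z)-\Phi(\rho)|^2\leq\frac1n\,\E\|\nabla\Phi(\rho+Z)\|_2^2.$$
\end{theorem}

\begin{proof}
We claim that for any complex polynomials $\Phi,\Psi$ we have
\begin{equation}\label{eq:iso}
\E\Tr\big(\rho^{\otimes J}O_J(\Phi)O_J(\Psi)^*\big)=\E\,\Phi(\rho+Z)\overline{\Psi(\rho+Z)}.
\end{equation}
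Consider first the functions $\Phi(Y)=e^{\Tr AY}$ and $\Psi(Y)=e^{\Tr BY}$. Here $O_j(\Phi)=(I+A/n)^{\otimes j}$, so the left hand side is
$$\exp\Big(\Tr\rho A+\Tr\rho B^*+\frac1n\Tr\rho AB^*\Big).$$
The right hand side has the same value, because $\Tr AZ$ and $\Tr BZ$ are jointly circular Gaussian variables, of covariance $\Tr(\rho AB^*)/n$. Replacing $A,B$ by $xA,yB$ and differentiating at $x=y=0$, we obtain \eqref{eq:iso} for all powers of linear forms. These span the polynomials, which proves the claim.

We apply \eqref{eq:iso} with both functions equal to $\Phi_K-\Phi(\rho)$, where $\Phi_K$ is the Taylor polynomial of degree $K$ of $\Phi$, and we let $K\to\infty$. On the left we use Fatou's lemma, and the fact that $O_j(\Phi_K)=O_j(\Phi)$ for $K\geq j$. On the right we use dominated convergence, with $|\Phi_K(Y)|\leq2\max_{|z|=2}|\Phi(zY)|$. This gives the first inequality.

For the second one, expand $f(G)=\Phi(\rho+Z)=\sum c_\alpha G^\alpha$ into monomials in the entries of $G$. These monomials are orthogonal, so
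$$\E|f(G)-f(0)|^2=\sum_{\alpha\neq0}\alpha!\,|c_\alpha|^2\leq\sum_\alpha|\alpha|\,\alpha!\,|c_\alpha|^2=\E\sum_{x,y}\Big|\frac{\partial f}{\partial G_{xy}}\Big|^2.$$
The last sum is $n^{-1}\|\rho^{1/2}\nabla\Phi(\rho+Z)\|_2^2$, and $\|\rho\|\leq1$.
\end{proof}

Our functions $\Phi$ will depend on $Y^\Gamma$, so we need the size of $Z^\Gamma$. This is controlled by the two partial traces $\rho_A,\rho_B$ of $\rho$ alone.

\begin{proposition}\label{prop:noise}
Let $P=p\otimes q$, where $p,q$ are projections with $\|p\rho_Ap\|\leq K/d$ and $\|q\rho_B^tq\|\leq K/d$. Then for $0\leq s\leq3d$ we have
$$\E\exp\Big(s\sqrt{n/K}\,\|PZ^\Gamma P\|\Big)\leq e^{3s}.$$
\end{proposition}

\begin{proof}
We have $G\rho^{1/2}=\sum_rg_r\psi_r^*$, where $g_r,\psi_r$ are the columns of $G,\rho^{1/2}$. Let us view these vectors as $d\times d$ matrices $G_r,\Psi_r$. The $G_r$ are independent Ginibre matrices, and
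$$\sum_r\Psi_r\Psi_r^*=\rho_A,\qquad\sum_r\Psi_r^*\Psi_r=\rho_B^t.$$
From $(g_r\psi_r^*)^\Gamma_{ia,jb}=(G_r)_{ib}\overline{(\Psi_r)_{ja}}$ we get $(g_r\psi_r^*)^\Gamma=(G_r\otimes\Psi_r^*)F$, with $F$ being now the flip of $\mathbb C^d\otimes\mathbb C^d$. Thus:
$$PZ^\Gamma P=n^{-1/2}\Big(\sum_rpG_rq\otimes q\Psi_r^*p\Big)F.$$
The matrices $a_r=\sqrt{d/K}\,q\Psi_r^*p$ satisfy the assumptions of Theorem \ref{thm:ht}, and with $S=d^{-1/2}\sum G_r\otimes a_r$ we have $\sqrt{n/K}\,\|PZ^\Gamma P\|\leq\|S\|$. Taking the trace in that theorem gives $\E e^{d\|S\|^2/2}\leq d^2e^{3d}\leq e^{4d}$. Finally, by $x\leq3/2+x^2/6$ and by Jensen's inequality, $\E e^{s\|S\|}\leq e^{3s/2+4s/3}\leq e^{3s}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The negativity is not an entire function of $\rho$, so it must be smoothed. We call \emph{kernel of type $\kappa$} a continuous function $h\geq0$ on $\mathbb R$, with $\int(1+|y|)h<\infty$, whose Fourier transform is supported in $[-\kappa,\kappa]$. To such a kernel we associate
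$$B=\int_{\mathbb R}h,\qquad\varphi(x)=\int_x^\infty h,\qquad g(x)=\int_x^\infty\varphi.$$
By Fourier inversion $h,\varphi,g$ extend to entire functions of exponential type. The function $g$ will be our substitute for $x_-$.

\begin{lemma}\label{lem:calculus}
If $X$ is self-adjoint and $T$ is arbitrary, then $\|\varphi(X+T)\|\leq Be^{\kappa\|T\|}$.
\end{lemma}

\begin{proof}
We have $\|\varphi(X)\|\leq B$, $|\hat h|\leq B$, and
$$\varphi(X+T)-\varphi(X)=-\frac1{2\pi}\int_{-\kappa}^\kappa\hat h(t)\,\frac{e^{it(X+T)}-e^{itX}}{it}\,dt.$$
The Dyson series gives $\|e^{it(X+T)}-e^{itX}\|\leq e^{|t|\|T\|}-1$. Since $(e^{t\|T\|}-1)/t$ is nondecreasing for $t>0$, the above difference has norm at most $B(e^{\kappa\|T\|}-1)/\pi$.
\end{proof}

The two logarithmic factors in Theorems A and B come from the following two kernels.

\begin{lemma}\label{lem:kernels}
For every $\kappa\geq1$ there are kernels of type $\kappa$ satisfying respectively:
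\begin{enumerate}
\item $B=1$ and $\int_{\mathbb R}|y|h\leq C/\kappa$.
\item $B\leq6\kappa^2e^\kappa$, $\int_0^\infty h=1$ and $\int_0^\infty yh\leq C/\kappa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $h$ proportional to $(\sin(\kappa y/4)/y)^4$.

(2) Let $u(y)=(\sin z/z)^6$, where $z^2=\kappa^2y(y+2)/36$. This is an entire function of $y$, with $|u(y)|\leq e^{6|z|}\leq e^{\kappa(|y|+1)}$. On $\mathbb R$ it is nonnegative and decays like $y^{-6}$, so it is a kernel of type $\kappa$, by the Paley--Wiener theorem. We have $u\geq1/2$ on $[0,\kappa^{-2}]$, and $u(y)\leq\min\{1,(18/(\kappa^2y))^3\}$ for $y>0$. Hence:
$$\int_0^\infty u\geq\frac1{2\kappa^2},\qquad\int_0^\infty yu\leq\frac C{\kappa^4}.$$
We set $h=u/\int_0^\infty u$. Since $u$ is symmetric about $-1$, and at most $e^\kappa$ on $[-2,0]$, we get $B\leq2+4\kappa^2e^\kappa$.
\end{proof}

By Proposition \ref{prop:noise} the noise is larger where the partial traces are large, and we have to smooth more there. Such subspaces have small dimension, and eigenvalue interlacing will show that the total loss is only a constant factor.

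\begin{proposition}\label{prop:functional}
Let $\alpha_A,\alpha_B$ be positive $d\times d$ matrices of trace $2$, let $n>0$, and let $h$ be one of the kernels in Lemma \ref{lem:kernels}, with $1\leq\kappa\leq d$. There is a function $\Phi$, depending only on these data, such that every state with $\rho_A\leq\alpha_A$ and $\rho_B^t\leq\alpha_B$ satisfies
$$\big(\E(\hat\Phi-\Phi(\rho))^2\big)^{1/2}\leq\frac{CBe^{3\kappa}d\log d}{\sqrt n},$$
and, according to the choice of the kernel:
\begin{enumerate}
\item $|\Phi(\rho)-\N(\rho)|\leq Cd^2/(\kappa\sqrt n)$.
\item $\Phi(\rho)\geq\N(\rho)$, and if $\rho$ is PPT then $\Phi(\rho)\leq Cd^2/(\kappa^2\sqrt n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L=\lceil\log_4(2d)\rceil$. For $1\leq l\leq L$ let $p_l,q_l$ be the spectral projections of $\alpha_A,\alpha_B$ for the interval $[0,4^l/d]$, and let $P_l=p_l\otimes q_l$. With $P_0=0$ we have $P_0\leq P_1\leq\ldots\leq P_L=I$. Each of $p_l,q_l$ has corank at most $2d/4^l$, so the rank $r_l$ of $P_l-P_{l-1}$ is at most $16d^2/4^l$. With $s_l=2^l/\sqrt n$ we obtain
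\begin{equation}\label{eq:sum}
\sum_{l=1}^Lr_ls_l\leq\frac{16d^2}{\sqrt n}.
\end{equation}

For any matrix $Y$ we denote by $Y_l$ the operator $P_lY^\Gamma P_l$, acting on the range of $P_l$. We define:
$$\Phi(Y)=\sum_{l=1}^Ls_l\Big(\Tr g(Y_l/s_l)-\Tr g(Y_{l-1}/s_l)\Big).$$
This function is entire, of exponential type, and real on self-adjoint matrices.

The gradient of $Y\mapsto s_l\Tr g(Y_j/s_l)$ is $-(\varphi(Y_j/s_l)\oplus0)^\Gamma$. At $Y=\rho+Z$, and for $j\in\{l-1,l\}$, its Hilbert--Schmidt norm is at most $dB\exp(\kappa\|Z_l\|/s_l)$, by Lemma \ref{lem:calculus}. Proposition \ref{prop:noise}, with $K=4^l$ and $s=2\kappa$, bounds the $L^2$ norm of this variable by $dBe^{3\kappa}$. There are $2L$ such terms, so the first assertion follows from Theorem \ref{thm:variance}.

Now let $\nu_l(x)$ be the number of eigenvalues $\leq x$ of $P_l\rho^\Gamma P_l$ on the range of $P_l$, and let $\xi_l=\nu_l-\nu_{l-1}$. By Cauchy's interlacing theorem we have $0\leq\xi_l\leq r_l$. From $s_lg(\lambda/s_l)=\int_\lambda^\infty\varphi(x/s_l)\,dx$ and $\N(\rho)=\int_{-\infty}^0\nu_L$ we get:
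$$\Phi(\rho)=\sum_{l=1}^L\int_{\mathbb R}\varphi(x/s_l)\xi_l(x)\,dx,\qquad\N(\rho)=\sum_{l=1}^L\int_{-\infty}^0\xi_l(x)\,dx.$$

(1) Here $\int|\varphi-1_{(-\infty,0)}|=\int|y|h\leq C/\kappa$. So the two sums differ by at most $(C/\kappa)\sum r_ls_l$, and we conclude by \eqref{eq:sum}.

(2) Here $\varphi\geq1_{(-\infty,0)}$, so $\Phi(\rho)\geq\N(\rho)$. If $\rho$ is PPT then all compressions of $\rho^\Gamma$ are positive, and each $\xi_l$ vanishes on $(-\infty,0)$. Since $\int_0^\infty\varphi=\int_0^\infty yh\leq C/\kappa^2$, we conclude by \eqref{eq:sum} again.
\end{proof}

\begin{theorem}
The upper bounds in Theorems A and B hold.
\end{theorem}

\begin{proof}
We use the following result of O'Donnell and Wright \cite{owr}: from $j$ copies of a state $\sigma$ on $\mathbb C^D$ one can compute a state $\hat\sigma$ with $\E\|\hat\sigma-\sigma\|_2^2\leq4D/j$. Since $|\N(\rho)-\N(\sigma)|\leq d\|\rho-\sigma\|_2$, this handles the case of bounded $d$. So we may assume $d$ large, and in particular $\kappa=\frac18\log d\geq1$.

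We first spend $160d^3$ copies on each partial trace. With probability at least $19/20$ both errors are at most $1/d$ in Hilbert--Schmidt norm. Then $\alpha_A=\hat\rho_A+I/d$ and $\alpha_B=\hat\rho_B^t+I/d$ dominate $\rho_A$ and $\rho_B^t$. Next, we measure on fresh copies the variable $\hat\Phi$ of Proposition \ref{prop:functional}. We give up if $J>20n$, which has probability at most $1/20$.

For Theorem A we use the first kernel, with $n=C_1d^4/(\eps^2\log^2d)$. For Theorem B we use the second one, with $n=C_1d^4/(\eps^2\log^4d)$. The absolute constant $C_1$ is chosen so that the upper bounds in (1) and (2) of Proposition \ref{prop:functional} are at most $\eps/4$. In both cases $Be^{3\kappa}\leq C\sqrt d\log^2d$, and so
$$\big(\E(\hat\Phi-\Phi(\rho))^2\big)^{1/2}\leq\frac{C\eps\log^5d}{\sqrt d}.$$
For $d$ large it follows that $|\hat\Phi-\Phi(\rho)|\leq\eps/4$ with probability at least $19/20$.

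All these events hold together with probability greater than $2/3$. In the first case $x=\max(\hat\Phi,0)$ is then within $\eps/2$ of $\N(\rho)$, and $\log(1+2x)$ is within $\eps$ of $\mathcal L(\rho)$. In the second case $\hat\Phi\leq\eps/2$ if $\rho$ is PPT, while $\hat\Phi\geq3\eps/4$ if $\N(\rho)\geq\eps$. The number of copies used is at most $320d^3+20n=O(n)$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The two powers of $\log d$ have the same origin on both sides of the proof. With $k\asymp\log d$ moments one resolves a fraction $1/k$ of an interval near its middle, and a fraction $1/k^2$ near an endpoint. For a general state the origin may lie in the middle of the spectrum of $\rho^\Gamma$, while for a PPT state there is no spectrum to its left. Lemmas \ref{lem:weights} and \ref{lem:kernels} are the two dual forms of this fact.

Some related questions are not settled here. For testing the PPT property under the sole promise of trace distance $\eps$, Theorem B and tomography place the copy complexity between constant multiples of $d^4/(\eps^2\log^4d)$ and $d^4/\eps^2$, and we do not know the correct logarithmic factor. We have also allowed arbitrary joint measurements, with no claim of computational efficiency. Finally, it would be interesting to treat the regime of \cite{bne}, where one of the two dimensions stays fixed. There the partial transposition shrinks large weights only by a bounded factor, so the logarithmic factors at fixed accuracy may be different.

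\end{document}
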